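\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Reducing subspaces for arbitrary multipliers]
{Reducing subspaces for arbitrary bounded analytic multipliers of the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35; 30J10; 47C15}
\keywords{reducing subspace, Bergman space, local inverse, thin Blaschke product}

\begin{abstract}
Douglas, Putinar and Wang proved that, for a finite Blaschke product $\phi$, the algebra $\{M_\phi,M_\phi^*\}'$ on the Bergman space is a direct sum of copies of $\C$, as many as the curve $\phi(z)=\phi(w)$ has components. We describe this algebra for every nonconstant $\phi\in H^\infty(\D)$. Its dimension is the number of components which are proper over both coordinates. It is a direct sum of copies of $\C$ if and only if no such component, apart from the diagonal, reaches the diagonal of the torus. In particular, it is abelian whenever it is finite dimensional. We also prove a conjecture of D.~Guo, Huang, Li and Zhao on thin Blaschke products, and construct a symbol for which the algebra is a factor of type III.
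\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine exactly which analytic multipliers of the Bergman space decompose in the way that finite Blaschke products do. The answer depends on the boundary fixed points of the local inverses of the symbol, and it requires no regularity of the symbol at the boundary.

Let $L^2_a(\D)$ be the space of holomorphic functions in $L^2(\D,dm)$, where $dm$ is area measure on the unit disk. Throughout, $\phi$ is a nonconstant function in $H^\infty(\D)$ and $M_\phi$ is multiplication by $\phi$ on $L^2_a(\D)$. The reducing subspaces of $M_\phi$ are the ranges of the projections in the von Neumann algebra
$$\A_\phi=\{M_\phi,M_\phi^*\}'.$$
A \emph{local inverse} is a holomorphic germ $\rho$ with $\phi\circ\rho=\phi$. Its graph lies on the analytic curve
$$S_\phi=\{(z,w)\in\D^2:\ \phi(z)=\phi(w)\}.$$
By a \emph{component} we always mean an irreducible component of this curve. The diagonal $\Delta$ is one of them. A finite Blaschke product $B$ is a \emph{right factor} of $\phi$ if $\phi=\psi\circ B$ with $\psi\in H^\infty(\D)$.

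For a finite Blaschke product $\phi$, Douglas, Sun and Zheng \cite{DSZ} showed that $\dim\A_\phi$ is the number $q$ of components. Douglas, Putinar and Wang \cite{DPW} then proved that $\A_\phi$ is abelian, so that $L^2_a(\D)$ is the orthogonal sum of its $q$ minimal reducing subspaces. Xu \cite{Xu} has recently recast this in terms of hypergroups, monodromy and Schur rings. Through the commutant theorems of Thomson and Cowen \cite{Th,Co}, the result passes to symbols for which some $\phi-\phi(a)$ has a finite Blaschke product as its inner factor; see \cite{GH3}.

Two further classes were treated by K.~Guo and Huang. For covering maps they identified $\A_\phi$ with a group von Neumann algebra, which can be a factor of type II$_1$ \cite{GH1}. For \emph{thin} Blaschke products, that is, infinite products whose zeros satisfy $(1-|a_k|^2)|\phi'(a_k)|\to1$, they expanded the elements of $\A_\phi$ in local inverses and obtained commutativity under an additional hypothesis \cite{GH2}; see also \cite[Chapter 5]{GH3} and \cite{GHLZ}. In these cases $\phi$ is a branched covering, so that local inverses can be continued along all paths avoiding a discrete set. A general symbol has no such property, and one is led to the following.

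\medskip
\noindent{\bf Question.} What is $\A_\phi$ for an arbitrary symbol, and for which symbols does the conclusion of \cite{DPW} hold?
\medskip

Call a component $C$ \emph{proper} if both coordinate projections $C\to\D$ are proper maps. Proper components are distinguished varieties in the sense of Agler and McCarthy \cite{AM}. For a finite Blaschke product every component is proper. As in \cite{DSZ}, we attach to a proper component the operator
$$(\E_Cf)(z)=\sum_\rho f(\rho(z))\rho'(z),$$
where $w=\rho(z)$ runs over the finitely many branches of $C$. Let $q\in\{1,2,\dots,\infty\}$ be the number of proper components. The first part of the question is answered in Section 2.

\begin{thm}\label{A}
For every nonconstant $\phi\in H^\infty(\D)$, the operators $\E_C$, with $C$ proper, are linearly independent and span a weakly dense $*$-subalgebra of $\A_\phi$. In particular, $\dim\A_\phi=q$.
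\end{thm}

Our main result, proved in Sections 3--5, answers the second part.

\begin{thm}\label{B}
For a nonconstant $\phi\in H^\infty(\D)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A_\phi$ is the direct sum of $q$ copies of $\C$. That is, $M_\phi$ has exactly $q$ minimal reducing subspaces, and $L^2_a(\D)$ is their orthogonal sum.
\item[(b)] No proper component other than $\Delta$ has a point $(\zeta,\zeta)$, $\zeta\in\T$, in its closure.
\item[(c)] There are finite Blaschke products $B_1,B_2,\dots$, each a right factor of the next and of $\phi$, such that every proper component lies in some $S_{B_j}$.
\end{enumerate}
\end{thm}

The idea that local inverses commute near the circle comes from \cite{DPW}, where it is derived from an $n$-th root of $\phi$. Here H\"older's theorem on free actions takes the place of that root. When $q=\infty$, commutativity does not produce any minimal reducing subspace, and we find these by an arithmetic argument. Indeed, the universal covering map of an annulus has $\A_\phi\cong L^\infty(\T)$ \cite{GH1}. We do not classify the symbols for which $\A_\phi$ is abelian but not atomic.

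Condition (b) is often easy to verify.

\begin{cor}\label{C}
Conditions {\rm(a)--(c)} hold in each of the following cases:
\begin{enumerate}
\item $\A_\phi$ is finite dimensional;
\item $(1-|z|)\phi'(z)\to0$ as $|z|\to1$, for instance if $\phi$ is continuous on $\overline\D$;
\item $\phi$ is a thin Blaschke product.
\end{enumerate}
\end{cor}

An inner function is \emph{prime} if, whenever it is a composition of two inner functions, one of them is a M\"obius map. The next statement is Conjecture 1.2 of D.~Guo, Huang, Li and Zhao \cite{GHLZ}. They proved $(3)\Rightarrow(2)\Rightarrow(1)$, and obtained (3) when $\phi$ is injective on a cofinite subset of its critical set.

\begin{cor}\label{D}
For a thin Blaschke product $\phi$, the following are equivalent: {\rm(1)} $\phi$ is prime; {\rm(2)} $M_\phi$ is irreducible; {\rm(3)} $S_\phi$ has exactly two components.
\end{cor}

Finally, Section 6 shows how badly (a) can fail.

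\begin{thm}\label{E}
There is $\phi\in H^\infty(\D)$ for which $\A_\phi$ is a factor of type {\rm III}. Thus $M_\phi$ has no minimal reducing subspace, and it is unitarily equivalent to its restriction to each nonzero reducing subspace.
\end{thm}

\section{The algebra is generated by the proper components}

The components form a locally finite family, and none is parallel to an axis. Near a point $(z,w)$ with $\phi'(w)\ne0$, the curve $S_\phi$ is the graph of a unique local inverse $\rho$, and $\rho'(z)=\phi'(z)/\phi'(w)$. Such a point lies on only one component. We write
$$C(z)=\{w:(z,w)\in C\},\qquad C^*=\{(w,z):(z,w)\in C\},$$
and, for proper $C$, we let $m(C)$ be the degree of the first projection.

A projection of $C$ which is proper over the complement of a closed discrete subset of $\D$ is proper over $\D$. Indeed, taking the first projection, the coefficients of $\prod_{w\in C(z)}(X-w)$ are bounded and so extend holomorphically to $\D$. The largest modulus of a root is then continuous, subharmonic, at most $1$ and not identically $1$. Hence it is less than $1$ everywhere.

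Let $N_\phi$ be multiplication by $\phi$ on $L^2(\D)$. By a change of variables, the map $f\mapsto(f(z)/\phi'(z))_{\phi(z)=\lambda}$ identifies $L^2(\D)$ with $\int^\oplus\ell^2(\phi^{-1}(\lambda))\,dm(\lambda)$, and $N_\phi$ with multiplication by $\lambda$. Taking $f=1$, we see that
\begin{equation}\label{sum}
\sum_{\phi(w)=\lambda}|\phi'(w)|^{-2}<\infty\quad\text{for almost every }\lambda.
\end{equation}
An operator $T\in\{N_\phi,N_\phi^*\}'$ is decomposable. It therefore has a \emph{kernel} $t$ on $S_\phi$ such that, almost everywhere,
\begin{equation}\label{ker}
(Tf)(z)=\sum_{\phi(w)=\phi(z)}t(z,w)f(w)\frac{\phi'(z)}{\phi'(w)}.
\end{equation}
Kernels multiply as matrices, the kernel of $T^*$ is $\overline{t(w,z)}$, and almost all rows and columns have $\ell^2$-norm at most $\|T\|$. The following lemma extends the representations in \cite{DSZ,GH1,GH2} to all symbols.

\begin{lem}\label{const}
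Every $T\in\A_\phi$ extends uniquely to an operator on $L^2(\D)$ commuting with $N_\phi$, $N_\phi^*$ and the Bergman projection. On each component $C$, the kernel of the extension equals a constant $c_C(T)$ almost everywhere.
\end{lem}

\begin{proof}
Put $k_w(z)=(\phi(z)-\phi(w))/(z-w)$. This function is bounded, takes the value $\phi'(w)$ at $w$, and vanishes on the rest of the fiber through $w$.

Suppose $f\in L^2(\D)$ is orthogonal to all $\bar\phi^j\phi^kz^i$. Then, for almost every $\lambda$,
$$\sum_{\phi(z)=\lambda}\overline{f(z)}h(z)|\phi'(z)|^{-2}=0$$
for all polynomials $h$. By \eqref{sum}, Fej\'er means and dominated convergence, the same holds for all $h\in H^\infty(\D)$. The choice $h=k_w$ gives $f=0$. Thus $N_\phi$ is the minimal normal extension of $M_\phi$. The first assertion is now Bram's theorem \cite{Br}, which also says that the extension map is a $*$-isomorphism of von Neumann algebras. We keep the letter $T$ for the extension.

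In the same way, for almost every $z$, formula \eqref{ker} holds simultaneously for all $f\in H^\infty(\D)$. Hence, almost everywhere on $S_\phi$,
$$t(z,w)=\frac{(Tk_w)(z)}{\phi'(z)},\qquad \overline{t(z,w)}=\frac{(T^*k_z)(w)}{\phi'(w)}.$$
Both numerators are holomorphic on $\D^2$. So $t$ is both holomorphic and antiholomorphic on the connected Riemann surface $\{(z,w)\in C:\phi'(z)\phi'(w)\ne0\}$.
\end{proof}

To control the other components without analytic continuation, we use the action of $T$ on the orthogonal complement of the Bergman space.

\begin{lem}\label{proper}
If $c_C(T)\ne0$ for some $T\in\A_\phi$, then $C$ is proper.
\end{lem}

\begin{proof}
Write $\partial=\partial/\partial z$. By Weyl's lemma,
$$L^2(\D)\ominus L^2_a(\D)=\{\partial u:u\in W^{1,2}_0(\D)\},$$
and $T$ preserves this space. Let $U\Subset\D$ be mapped conformally by $\phi$ onto a disk $O$. The curve $S_\phi\cap(\D\times U)$ is the disjoint union of the graphs of $(\phi|_U)^{-1}\circ\phi$ over the connected components $V$ of $\phi^{-1}(O)$. On the graph over $V$ the kernel is a constant $c_V$, and the column bound reads
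\begin{equation}\label{col}
\sum_V|c_V|^2\,\#\big(V\cap\phi^{-1}(\lambda)\big)\le\|T\|^2\quad\text{for almost every }\lambda\in O.
\end{equation}
Fix $0\le\eta\in C_c^\infty(O)$, and put $v_V=(\eta\circ\phi)1_V$ and $v=\sum_Vc_Vv_V$. These functions are smooth and bounded, and $v\in W^{1,2}(\D)$ by \eqref{col}. Formula \eqref{ker} gives $\partial v=T\partial\big((\eta\circ\phi)1_U\big)$. Hence there is $v_0\in W^{1,2}_0(\D)$ such that $v-v_0$ is the conjugate of a function in the Dirichlet space. The boundary values of $v-v_0$ vanish almost everywhere on the set where the radial limit of $\phi$ is outside $\supp\eta$. This set has positive measure, for otherwise $\phi(\D)$ would lie in the convex hull of $\supp\eta$, a compact subset of $O$. By boundary uniqueness, $v=v_0$.

Now let $c_V\ne0$. Then $v_V\in W^{1,2}(\D)$ and $0\le v_V\le|v|/|c_V|$, so $v_V\in W_0^{1,2}(\D)$. Choose $u_n\in C_c^\infty(\D)$, real valued, converging to $v_V$ in $W^{1,2}$. The functions $\min(u_n^+,v_V)$ also converge to $v_V$, and they have compact support in $V$. By the maximum principle $V$ is simply connected; let $\kappa:\D\to V$ be a conformal map. The conformal invariance of the Dirichlet integral shows that $\eta\circ\phi\circ\kappa\in W_0^{1,2}(\D)$. Since $\eta$ is arbitrary, almost all radial limits of $\phi\circ\kappa$ lie on $\partial O$. Up to an affine map, $\phi\circ\kappa$ is therefore an inner function. It has bounded valence by \eqref{col}, so it is a finite Blaschke product by Frostman's theorem.

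Thus $\phi:V\to O$ is proper and onto whenever $c_V\ne0$, and by \eqref{col} there are only finitely many such $V$. It follows that the second projection of $C$ is proper over $U$. It is then proper over $\{\phi'\ne0\}$, and hence over $\D$. The same argument for $T^*$ handles the first projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For proper $C$, the kernel $1_C$ has bounded row and column sums. It defines a bounded operator $\E_C$ on $L^2(\D)$ commuting with $N_\phi$, and $\E_C^*=\E_{C^*}$. If $f=F'$ is holomorphic, then $\E_Cf$ is the derivative of the holomorphic function $\sum_{w\in C(z)}F(w)$, where points are counted with multiplicity. So $L^2_a(\D)$ reduces $\E_C$, and $\E_C\in\A_\phi$. Linear independence follows by comparing kernels.

The kernel of $\E_C\E_D$ has finitely supported rows, and every proper component meets every row. By Lemmas \ref{const} and \ref{proper},
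\begin{equation}\label{prod}
\E_C\E_D=\sum_{D'}p_{CD}^{D'}\,\E_{D'},
\end{equation}
a finite sum over proper components with nonnegative integer coefficients. So the span of the $\E_C$ is a unital $*$-algebra.

Let $T\in\A_\phi$, and let $f\in L^2(\D)$ be supported in an open set on which $\phi$ is injective. By \eqref{ker},
\begin{equation}\label{norm}
\langle Tf,f\rangle=c_\Delta(T)\|f\|^2,\qquad \|Tf\|^2=\|f\|^2\sum_C|c_C(T)|^2m(C^*).
\end{equation}
If $T_n$ are the partial sums of $\sum c_C(T)\E_C$, it follows that $T_nf\to Tf$ and $T_n^*f\to T^*f$. Such functions $f$ span a dense subspace of $L^2(\D)$. For two of them, and for any $X$ commuting with all the $\E_C$,
$$\langle XTf,g\rangle=\lim\langle XT_nf,g\rangle=\lim\langle Xf,T_n^*g\rangle=\langle TXf,g\rangle.$$
The bicommutant theorem completes the proof.
\end{proof}

We record two consequences. By \eqref{norm}, the functional $\omega(T)=c_\Delta(T)$ is a faithful normal state on $\A_\phi$. Also, \eqref{prod} says that the composites of the branches of $C$ with those of $D$ are the branches of the components $D'$, each occurring $p_{CD}^{D'}$ times.

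\section{Local inverses on the circle}

Although $\phi$ may be very irregular at $\T$, the proper components are not. The first lemma is a known property of distinguished varieties, and we include a proof.

\begin{lem}\label{bdry}
Near each point of $\T$, a proper component $C$ is the union of the graphs of $m(C)$ functions which extend conformally across $\T$ and map $\T$ into $\T$, preserving orientation. In particular, $C$ has finitely many branch points.
\end{lem}

\begin{proof}
Let $e_0=1,e_1,\dots,e_m$ be the elementary symmetric functions of the points of $C(z)$. These points tend to $\T$ as $|z|\to1$. So $e_m$ is a finite Blaschke product, and $e_{m-j}/e_m-\overline{e_j}\to0$. The imaginary parts of $e_j+e_{m-j}/e_m$ and $i(e_j-e_{m-j}/e_m)$ thus tend to zero, and $e_j$ extends across $\T$ by reflection.

Use local coordinates in which $\T$ is the real line and $\D$ the upper half-plane. Each branch is a Puiseux series $G(z^{1/k})$, and $G$ is real on the lines $\R$ and $e^{i\pi/k}\R$. Reflecting in both lines gives $G(e^{2\pi i/k}s)=G(s)$, so the branch is holomorphic in $z$. Its derivative is positive, since it maps the upper half-plane locally into itself.
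\end{proof}

We write $B_C=e_m$ for the finite Blaschke product in this proof. Let $E$ be the set of $z\in\D$ such that $\phi(z)$ is neither a critical value of $\phi$ nor $\phi(0)$. Its complement is countable.

\begin{lem}\label{petal}
Suppose that {\rm(b)} fails. Then there are a proper component $C$, a domain $\Omega\subset\D$ and a univalent branch $g:\Omega\to\Omega$ of $C$ whose iterates $g^k$ converge to a point of $\T$. For $z_0\in\Omega\cap E$, the points $z_k=g^k(z_0)$ are distinct, the hyperbolic distances from $z_k$ to $z_{k+1}$ are bounded, and $\inf_k(1-|z_k|)|\phi'(z_k)|>0$.
\end{lem}

\begin{proof}
By Lemma \ref{bdry}, some branch $g\ne\mathrm{id}$ of a proper component fixes a point of $\T$. Move this point to the origin of the upper half-plane. After replacing $g$ by its inverse if necessary, either $0<g'(0)<1$, or $g(z)=z-az^{p+1}+\cdots$ with $a>0$. In the first case let $\Omega$ be a small half-disk. In the second let $\Omega$ be the upper half of the Leau--Fatou attracting petal about the positive axis.

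The $z_k$ are distinct because they tend to $\T$. The Schwarz--Pick lemma for $g^k:\Omega\to\D$ bounds the distances and gives $|(g^k)'(z_0)|=O(1-|z_k|)$. The last assertion follows from
\begin{equation}\label{chain}
\phi'(z_k)\,(g^k)'(z_0)=\phi'(z_0)\ne0. \qedhere
\end{equation}
\end{proof}

\begin{prop}\label{group}
Suppose that {\rm(b)} holds. Then the boundary branches of a proper component $C$ form a set $Z_C$ of $m(C)$ analytic diffeomorphisms of $\T$. The disjoint union $Z$ of these sets is a group isomorphic to a subgroup of $\mathbb{Q}/\mathbb{Z}$. The map $\E_C\mapsto\sum_{g\in Z_C}g$ embeds the span of the $\E_C$ as a $*$-subalgebra of $\C[Z]$, and so $\A_\phi$ is abelian.
\end{prop}

\begin{proof}
Continue a boundary branch indefinitely around $\T$ and lift it through $x\mapsto e^{ix}$. The result is an analytic map of $\R$ with positive periodic derivative, hence a diffeomorphism. By \eqref{prod}, and since $C^*$ is proper along with $C$, all such lifts form a group. It contains $\tau(x)=x+2\pi$. By (b), a lift with a fixed point comes from $\Delta$, and so it is the identity.

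H\"older's theorem states that a group of homeomorphisms acting freely on $\R$ is abelian \cite[Section 2.2]{Na}. In particular the lifts commute with $\tau$. They descend to an abelian group $Z$ of diffeomorphisms acting freely on $\T$, and the rotation number embeds $Z$ in $\R/\mathbb{Z}$. Each $g\in Z$ is conformal near $\T$, so the nontangential boundary function of $\phi$ is $g$-invariant. A $C^2$ diffeomorphism with irrational rotation number is ergodic for Lebesgue measure \cite[Section 12.7]{KH}. Since $\phi$ is nonconstant, all the rotation numbers are rational. The last assertion follows from \eqref{prod} and Theorem \ref{A}.
\end{proof}

Assume (b). Call a subgroup of $Z$ \emph{admissible} if it is a union of sets $Z_C$. Intersections of admissible subgroups are admissible, and by \eqref{prod} so is the subgroup generated by any family of sets $Z_C$. In particular, $Z$ is the union of an increasing sequence of finite admissible subgroups $H_j$.

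For a finite admissible $H$ we follow \cite[Section 4]{DPW} and put
$$B_H=\prod_{Z_C\subset H}B_C.$$
Then $B_H(0)=0$, and $B_H(z)=\prod_{g\in H}g(z)$ near $\T$. So $B_H$ has order $|H|$ and is $H$-invariant, and its local inverses near $\T$ are exactly the elements of $H$. Consequently
$$S_{B_H}=\bigcup_{Z_C\subset H}C.$$
Thus $\phi$ is constant on the fibers of $B_H$, and $B_H$ is a right factor of $\phi$. Likewise, for admissible $L\subset H$,
\begin{equation}\label{factor}
B_H=B_{H/L}\circ B_L,
\end{equation}
where $B_{H/L}$ is a Blaschke product of order $|H/L|$ vanishing at $0$.

Taking $B_j=B_{H_j}$ proves that (b) implies (c). Conversely, (c) implies (b) because a finite Blaschke product is locally injective at each point of $\T$. We can now prove the two corollaries; part (a) of the first will follow from Section 4.

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that (b) fails, and take $z_k$ as in Lemma \ref{petal}. The infinitely many points $(z_0,z_k)$ lie on proper components, so $q=\infty$. This excludes (1). The estimate on $\phi'(z_k)$ excludes (2). Every fiber of a thin Blaschke product is a thin sequence \cite[Proposition 2.4]{GH2}, so the distance from a point of the fiber to the remaining points tends to infinity. This excludes (3).
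\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
In view of \cite{GHLZ}, we need only prove $(1)\Rightarrow(3)$. By \cite[Propositions 2.1, 2.3 and 2.4]{GH2}, $\phi$ is a branched covering of $\D$, its critical values and their preimages form discrete sets, and its fibers are thin. In particular each fiber contains only finitely many critical points. The monodromy group is generated by loops around single critical values. It is therefore a transitive group of finitely supported permutations of an infinite fiber. Its orbits on pairs correspond to the components of $S_\phi$.

Suppose that this group has a nontrivial block. Some element moves the block off itself, so the block is finite. Two distinct points of the block lie on a component $C\ne\Delta$ whose projections are finite coverings outside a discrete set. Thus $C$ is proper. By (c), $\phi=\psi\circ B$ with $B$ of finite order at least two. Here $\psi$ is inner and is not a M\"obius map, contrary to (1).

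So the group is primitive. A primitive group on an infinite set which contains a nontrivial finitely supported permutation contains the alternating group (Jordan--Wielandt; see \cite[Section 3.3]{DM}). It is thus doubly transitive, which is (3).
\end{proof}

\section{Arithmetic of minimal reducing subspaces}

We first check that (b) can hold with $q=\infty$. Let $b_k(z)=z(a_k-z)/(1-a_kz)$, where $0<a_k<1$ and $\prod a_k>0$. Let $\phi$ be a subsequential limit of $B_j=b_j\circ\cdots\circ b_1$. Then $\phi=\psi_j\circ B_j$, where $\psi_j:\D\to\D$ fixes $0$ and $\psi_j'(0)\to1$. So $\psi_j$ is eventually univalent on each compact set. As $|B_j(z)|\le|z|$, we get $S_\phi=\bigcup S_{B_j}$.

This section is devoted to the following statement.

\begin{thm}\label{atomic}
Condition {\rm(b)} implies condition {\rm(a)}.
\end{thm}

For finite $Z$ this follows from Proposition \ref{group} and Theorem \ref{A}. We therefore assume (b) and that $Z$ is infinite. The analytic input is the next lemma.

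\begin{lem}\label{tower}
Let $L\subset K_1\subsetneq K_2\subsetneq\cdots$ be finite admissible subgroups. Then the number of critical values of $B_{K_j/L}$ is unbounded.
\end{lem}

\begin{proof}
Put $f_j=B_{K_j/L}$. The Schwarz lemma gives $|\phi-\phi(0)|\le2\|\phi\|_\infty|f_j\circ B_L|$. After passing to a subsequence, $f_j$ therefore converges to a nonconstant $f$. By \eqref{factor} and normality, $f=h_j\circ f_j$ with $h_j:\D\to\D$ and $h_j(0)=0$. Every limit $h$ of the $h_j$ satisfies $f=h\circ f$, so $h_j\to\mathrm{id}$.

Suppose that the number of critical values is bounded. The images under $f$ of the critical sets of the $f_j$ increase and have bounded cardinality. So they lie in a fixed finite subset of a disk $\{|\lambda|<r\}$, $r<1$. These images are also the images under $h_j$ of the critical values of $f_j$. Hence, for any $r'\in(r,1)$ and all large $j$, the map $f_j$ has no critical value in $r\le|\lambda|\le r'$.

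Let $V$ be the connected component of $\{|f|<r\}$ containing $0$. For a fixed $r'$ and some $j$ we have $|h_j|>r$ on $|\lambda|=r'$. Then $|f_j|<r'$ on $V$, so $V\Subset\D$.

Let $a$ be a zero of some $f_i$. Take $r'>\max(r,|a|)$ and a large $j\ge i$. By the Schwarz lemma, the zeros $0$ and $a$ of $f_j$ lie in the same connected component of $\{|f_j|<r'\}$. Since there is no critical value in $r\le|\lambda|\le r'$, they lie in the same connected component of $\{|f_j|<r\}$. As $|f|\le|f_j|$, we get $a\in V$. Thus the order of every $f_i$ is at most the number of zeros of $f$ in $V$, counted with multiplicity. This is a contradiction.
\end{proof}

Call $\lambda$ a \emph{heavy} value of a Blaschke product $B$ of order $n$ if $B^{-1}(\lambda)$ has at most $3n/4$ distinct points. Since $B$ has $n-1$ critical points, it has at most three heavy values. A heavy value of $B$ is also heavy for $B\circ\widetilde B$, for any finite Blaschke product $\widetilde B$.

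We shall use Ritt's second theorem \cite{Ri,ZM}. It says that a polynomial identity $a\circ b=c\circ d$, in which $\deg a=\deg d>1$ and $\deg b=\deg c>1$ are coprime, is one of
$$z^n\circ z^sR(z^n)=z^sR(z)^n\circ z^n,\qquad T_n\circ T_m=T_m\circ T_n,$$
up to affine changes of variable and interchange of the two sides. Here $T_n$ is the Chebyshev polynomial. The right factor of smaller degree is thus equivalent to a power or to a Chebyshev polynomial, and so all its critical values are heavy.

The last conclusion holds for finite Blaschke products as well. To see this, identify the target disk with $\C$ by an orientation-preserving homeomorphism, and pull the complex structure back to the other three disks. Each becomes a plane, and the four maps become polynomials with unchanged ramification.

\begin{lem}\label{core}
The intersection $L_*$ of all infinite admissible subgroups is infinite.
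\end{lem}

\begin{proof}
Let $H$ and $K$ be admissible, with $H$ finite and $K$ infinite, and put $L=H\cap K$. Choose a finite admissible $K_0$ with $L\subset K_0\subset K$ and $|K_0|>|H|$. The subgroups $H/L$ and $K_0/L$ of the cyclic group $HK_0/L$ meet trivially, so their orders are coprime. Apply Ritt's theorem to
$$B_{HK_0/H}\circ B_{H/L}=B_{HK_0/K_0}\circ B_{K_0/L}.$$
It shows that every critical value of $B_{H/(H\cap K)}$ is heavy for this map, and hence for $B_H$.

Now $H\cap L_*$ is the intersection of finitely many groups $H\cap K$. A regular fiber of $B_{H/(H\cap L_*)}$ therefore embeds, compatibly with monodromy, in the product of the fibers of the maps $B_{H/(H\cap K)}$. A value which is regular for all of these is regular for $B_{H/(H\cap L_*)}$. So the latter map has at most three critical values. If $L_*$ were finite, this would contradict Lemma \ref{tower}.
\end{proof}

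For finite admissible $L\subset U$, the images in $U/L$ of the sets $Z_C\subset U$ are the \emph{basic sets} of a Schur ring. This means that they partition the group, that $\{1\}$ is one of them, and that their sums span a $*$-subalgebra of the group algebra. We need the structure theorem for such rings, due to Leung and Man \cite{LM}, in the form given by Evdokimov and Ponomarenko \cite[Theorem 4.1]{EP}. For a Schur ring over a finite cyclic group $X$, one of the following holds, with all the subgroups named being unions of basic sets.
\begin{enumerate}
\item[(W)] There are subgroups $1\ne K\subset K'\ne X$ such that each basic set outside $K'$ is a union of cosets of $K$.
\item[(T)] $X=N\times K_1\times\cdots\times K_r$, where each $K_i\setminus\{1\}$ is a basic set and the ring is \emph{normal} on $N$. Normality means that a permutation $\sigma$ of $N$ is affine whenever $\sigma(y)\sigma(x)^{-1}$ and $yx^{-1}$ lie in the same basic set for all $x,y$.
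\end{enumerate}

\begin{lem}\label{normal}
If the Schur ring on $N/L$ is normal, then $B_{N/L}$ has at most three critical values.
\end{lem}

\begin{proof}
Identify a fiber of $B_{N/L}$ on $\T$ with $N/L$ by $gL\mapsto B_L(g(1))$. The components of $S_{B_{N/L}}$ are the images under $B_L\times B_L$ of those of $S_{B_N}$. So the component through a pair $(x,y)$ corresponds to the basic set containing $yx^{-1}$. Monodromy preserves components, and hence acts by affine maps. A nontrivial affine map fixes at most half of the points, so it has at most $3|N/L|/4$ cycles. Thus every critical value is heavy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atomic}]
Regard the span of the $\E_C$ as a subalgebra of $\C[Z]$. Then $\omega$ is the coefficient of the identity. Let $\A_j$ be the part of this subalgebra supported in $H_j$. Fix a character $\chi$ of $Z$ which is nontrivial on $L_*$, and let $Q_j$ be the minimal projection of $\A_j$ with $\chi(Q_j)=1$. We claim that the decreasing sequence $Q_j$ is eventually constant.

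Let $L$ be the largest admissible subgroup of $\ker\chi$. It is finite, since it does not contain $L_*$. We may assume that $L\subset H_1$. Write $e_K=|K|^{-1}\sum_{g\in K}g$. Evaluating $\chi$ on these projections gives
\begin{equation}\label{ek}
Q_je_L=Q_j,\qquad Q_je_K=0\quad\text{for admissible }K\text{ with }L\subsetneq K\subset H_j.
\end{equation}
Let $U_j$ be the subgroup generated by the support of $Q_j$. It is admissible and contains $L$. Restriction of coefficients to $H_j$ is an $\A_j$-module map from $\A_{j+1}$ to $\A_j$ preserving $\omega$. It therefore sends $Q_{j+1}=Q_{j+1}Q_j$ to a nonzero multiple of $Q_j$. So $U_j\subset U_{j+1}$. If these groups stabilize, then all the $Q_j$ lie in one finite dimensional algebra, and the claim follows. Suppose that they do not.

Alternative (W) cannot hold on $U_j/L$. Otherwise, denoting the two subgroups by $K/L$ and $K'/L$, the coefficients of $Q_j$ outside $K'$ would be constant on cosets of $K$. By \eqref{ek}, $Q_j=Q_j(1-e_K)$ would then be supported in $K'\ne U_j$. Hence (T) holds:
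$$U_j/L=N_j/L\times K_{j,1}/L\times\cdots\times K_{j,r_j}/L.$$
No admissible subgroup lies strictly between $L$ and $K_{j,i}$. So any two distinct groups $K_{j,i}$ meet in $L$, and their quotients by $L$ have coprime orders. Only finitely many of them occur as $j$ varies. Otherwise two disjoint infinite families of them would generate infinite admissible subgroups with intersection $L$, contrary to Lemma \ref{core}.

Along a subsequence, the index of $N_j$ in $U_j$ is therefore constant. The orders $|N_j|$ then divide one another successively and tend to infinity. As $Z\subset\mathbb{Q}/\mathbb{Z}$, the groups $N_j$ are nested. Lemmas \ref{tower} and \ref{normal} now give a contradiction, and the claim is proved.

The final value $Q$ of the sequence satisfies $Q\E_C\in\C Q$ for all proper $C$. By Theorem \ref{A}, it is a minimal projection of $\A_\phi$. Moreover, $\omega(Q)$ is the Haar measure of $\{\chi\in\widehat Z:\chi(Q)=1\}$. By the claim, these sets cover the complement of the annihilator of $L_*$, and that annihilator is null because $L_*$ is infinite. The distinct projections $Q$ are orthogonal, so $\omega(\sum Q)=1$. Since $\omega$ is faithful, $\sum Q=I$. Their number is $\dim\A_\phi=q$.
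\end{proof}

\section{Boundary fixed points}

The following statement completes the proof of Theorem \ref{B}.

\begin{thm}\label{converse}
Condition {\rm(a)} implies condition {\rm(b)}.
\end{thm}

Throughout this section we suppose that (a) holds and (b) fails. Take $C$, $g$, $\Omega$ and $z_k$ from Lemma \ref{petal}. For $z\in E$, let $Y_z$ be the class of $z$ in the equivalence relation generated by $C$. With the edges given by $C\cup C^*$, it is a connected graph of bounded degree. The graph $Y=Y_{z_0}$ is infinite, since it contains all the $z_k$.

Let $\alpha:[0,1]\to E$ be a path from $z$ to $z'$. For each $x\in Y_z$ there is a unique path $\alpha_x$ starting at $x$ with $\phi\circ\alpha_x=\phi\circ\alpha$. Its existence follows by induction along the edges, because $C$ is proper and unbranched over $E$. The map $x\mapsto\alpha_x(1)$ is a bijection $Y_z\to Y_{z'}$, and it preserves the component through each pair of points. Also, the part of any component lying over $E$ is path connected, being the complement of a countable set in a connected Riemann surface. This has two consequences.

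First, $Y_z$ is the disjoint union of the finite sets $D(z)$, where $D$ runs over an infinite family $\mathcal C$ of proper components which does not depend on $z$. Second, let $G$ be the group of all permutations of $Y$ preserving the component through each pair. Then $G$ is transitive, and its orbits on $Y^2$ are the sets $D\cap Y^2$, $D\in\mathcal C$. With pointwise convergence, $G$ is a totally disconnected locally compact group, and the stabilizer $K$ of $z_0$ is compact and open.

Let $A_D$ be the operator on $\ell^2(Y)$ with matrix $1_D$. By \eqref{prod}, the map $\E_D\mapsto A_D$, $D\in\mathcal C$, extends to a $*$-homomorphism of the spans. It carries $\omega$ to the vector state of any vertex. By (a), the $A_D$ commute, and each linear combination of them is a normal operator whose spectral measure at each vertex is atomic. Hence
\begin{equation}\label{pp}
\text{every linear combination of the $A_D$ has an orthonormal eigenbasis.}
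\end{equation}

\begin{lem}\label{grade}
There is no function $\beta:Y\to\R$ such that $\beta(y)-\beta(x)$ is a nonzero constant for $(x,y)\in C\cap Y^2$.
\end{lem}

\begin{proof}
Conjugating by the diagonal unitaries $e^{is\beta}$, we would find that $A_C$ is unitarily equivalent to all its unimodular multiples. But by \eqref{pp} its nonzero eigenvalues form a nonempty countable set.
\end{proof}

The next proof extends a function with summable increments to the ends of a graph. This device comes from Duminy's theorem on the ends of exceptional leaves; see \cite[Chapter 3]{Na}.

\begin{lem}\label{ends}
The graph $Y$ has more than one end.
\end{lem}

\begin{proof}
Suppose that $Y$, and hence each $Y_z$, has one end. Put $\ell(z)=-\log|z|$. As $Y_z$ lies in a fiber of $\phi$, the Blaschke condition gives $\sum_{x\in Y_z}\ell(x)<\infty$.

Let $\alpha$ be a polygonal path in $E$ from $z$ to $z'$. Let $\Sigma$ be the union of the fibers of $\phi$ through the finitely many points over which $C$ or $C^*$ is branched. This set is closed, discrete and disjoint from $E$. On a disk in $\D\setminus\Sigma$, every composite of branches of $C$ and $C^*$ is single valued. By the Schwarz--Pick lemma, the paths $\alpha_x$ have uniformly bounded hyperbolic length. Their Euclidean length is thus $O(\ell(x))$.

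For the branches $\rho$ of $C$ and $C^*$, the functions $\log(\ell\circ\rho/\ell)$ are real analytic across $\T$ by Lemma \ref{bdry}. So their gradients are bounded near $\T$. It follows that
$$b(x)=\log\frac{\ell(\alpha_x(1))}{\ell(x)}$$
satisfies $b(y)-b(x)=O(\ell(x))$ for adjacent $x,y$. The increments of $b$ over all edges are therefore summable. After any finite set is removed, all but finitely many vertices remain in one connected piece. Hence $b$ has a finite limit at infinity, which we call $\log\mu$.

If $z'\in Y_z$, then $\mu=1$. Indeed, $\gamma(x)=\alpha_x(1)$ is then a permutation of $Y_z$. Suppose that $\mu>1$. Each cycle of $\gamma$ has a point where $\ell$ is largest, and $b\le0$ there. So there are finitely many cycles, and one of them is infinite. Along it $\ell(\gamma^kx)$ is eventually increasing and tends to zero, which is absurd. Reversing $\alpha$ excludes $\mu<1$.

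Now put $\ell_D(z)=\sum_{x\in D(z)}\ell(x)=-\log|B_D(z)|$. As $D$ runs through $\mathcal C$, we have $\ell_D(z')/\ell_D(z)\to\mu$. By the local finiteness of the components, all but finitely many $\ell_D$ are harmonic on any given compact subdisk. Harnack's inequality and the convergence on $E$ show that $\ell_D/\ell_D(z_0)$ tends to a positive harmonic function $h$ on $\D$, and that $\mu=h(z')/h(z)$. By the preceding paragraph and continuity, $h(w)=h(z)$ on $C$. Write $h=\operatorname{Re}F$, with $F$ holomorphic and $F(z_0)=1$. Since $C$ is irreducible,
$$F(w)-F(z)=ic\qquad\text{for }(z,w)\in C,$$
where $c$ is a real constant.

It remains to show that $c\ne0$, for then $\beta=\operatorname{Im}F$ contradicts Lemma \ref{grade}. We may take $\Omega$ so small that it carries a branch of the logarithm. The functions
$$F_k(z)=1+\frac{\log z_k-\log g^k(z)}{\ell(z_k)}$$
are univalent on $\Omega$, with $F_k(z_0)=1$ and $\operatorname{Re}F_k=\ell\circ g^k/\ell(z_k)>0$. For a path $\alpha$ in $\Omega\cap E$ starting at $z_0$, we have $\alpha_{z_k}=g^k\circ\alpha$. So $\operatorname{Re}F_k\to h$ on $\Omega\cap E$, and $F_k\to F$ on $\Omega$ by normality. From \eqref{chain} and the Schwarz--Pick lemma for $\phi$,
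$$|F_k'(z_0)|\ge\frac{|(g^k)'(z_0)|}{1-|z_k|^2}\ge\frac{|\phi'(z_0)|}{\|\phi\|_\infty}>0.$$
By Hurwitz's theorem, $F$ is univalent on $\Omega$. Thus $ic=F(z_1)-F(z_0)\ne0$.
\end{proof}

We finish with Abels' version of Stallings' theorem \cite{Ab,KM}. It applies to a totally disconnected locally compact group acting transitively, with compact open stabilizers, on a connected locally finite graph with more than one end. Such a group is either an HNN extension over a compact open subgroup, or an amalgam $G_1*_{G_0}G_2$ of open subgroups in which $G_0$ is compact, open and different from $G_1$ and $G_2$. The step from commutativity to transitivity on spheres below is familiar from the theory of Gelfand pairs; compare \cite{CC}.

\begin{proof}[Proof of Theorem \ref{converse}]
If $G$ is an HNN extension, it has a continuous homomorphism onto $\mathbb{Z}$. This vanishes on $K$ and defines a nonconstant function $\beta$ on $Y=G/K$. The difference $\beta(y)-\beta(x)$ is constant on the orbit $C\cap Y^2$. It is nonzero because $Y$ is connected, contrary to Lemma \ref{grade}.

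So $G=G_1*_{G_0}G_2$. It acts on the Bass--Serre tree, transitively on edges and without inversions. The compact group $K$ fixes a vertex $v$. We show that $K$ is transitive on every sphere about $v$.

Fix an end $\xi$ of the tree. Every half-tree contains a point of $G\xi$. Indeed, if $\xi$ lies on one side of an edge, then an element which fixes the opposite endpoint and moves the edge carries $\xi$ to the other side. Given a vertex $w$, we can thus choose $a\in G$ such that the ray from $v$ to $a\xi$ passes through $w$. Choose $b_n\in G$ with $b_nv$ tending to $\xi$ along the ray from $v$. The commutativity of the $A_D$ gives $ab_n\in Kb_nKaK$. Hence there are $k_n\in K$ with
$$d(ab_nv,k_nb_nv)=d(av,v).$$
For large $n$, the segment from $v$ to $k_nb_nv$ therefore passes through $w$. So $k_n^{-1}w$ lies on the ray from $v$ to $\xi$, which proves the transitivity.

The orbits of $K$ are finite, so the tree is locally finite. Its degrees are $d_i=[G_i:G_0]\ge2$, and the vertex stabilizers are compact. The natural map $Y\to Gv$ thus has finite fibers of constant size. Consider the matrix on $Y$ whose entry is $1$ when the images are at distance two, and $0$ otherwise. It is $G$-invariant with finite rows, so it is a finite sum of the $A_D$. The functions depending only on the distance of the image from $v$ form a reducing subspace for it. There it acts as a multiple of a Jacobi matrix whose entries are eventually constant, with off-diagonal entries $\sqrt{(d_1-1)(d_2-1)}>0$. This is a finite rank perturbation of a constant Jacobi matrix. By the Kato--Rosenblum theorem it has a nonzero absolutely continuous part, contrary to \eqref{pp}.
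\end{proof}

\section{A factor of type III}

We construct a symbol invariant under both a Fuchsian group and a Blaschke product of order two. Symbols invariant under a noninvertible self-map were used on the Hardy space by Cowen \cite{Co2}. The two invariances are made compatible by Klein's combination argument.

\begin{lem}\label{symbol}
There are a Blaschke product $b$ of order two, a Schottky group $\Gamma\subset\operatorname{Aut}(\D)$ of rank two, and a nonconstant $\phi\in H^\infty(\D)$ such that $\phi\circ b=\phi$ and $\phi\circ\gamma=\phi$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
We work in the upper half-plane and take $b(z)=3z-1/z$. This map is increasing on $(1,\infty)$, and $b(1)=2$. So the interval $I=(1,2)$ meets each grand orbit of $b$ at most once. Choose four disjoint closed intervals $I_1,I_1',I_2,I_2'$ in $(1,3/2)$. Let $\gamma_i$ be an automorphism mapping the exterior of $I_i$ onto the interior of $I_i'$, and let $\Gamma=\langle\gamma_1,\gamma_2\rangle$. The complement $J$ of the four intervals in $\R\cup\{\infty\}$ meets each $\Gamma$-orbit at most once.

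Consider the equivalence relation on $\R\cup\{\infty\}$ generated by $b$ and $\Gamma$. A shortest chain between distinct equivalent points alternates between steps in a grand orbit and steps in a $\Gamma$-orbit. A step of the first kind starting in $I$ ends outside $I$, hence in $J$. A step of the second kind starting in $J$ ends outside $J$, hence in $I$. So no two points of $(3/2,2)\subset I\cap J$ are equivalent.

The saturations of four disjoint open subintervals of $(3/2,2)$ are therefore disjoint open sets, completely invariant under $b$, $\gamma_1$ and $\gamma_2$. Their harmonic measures $u_1,\dots,u_4$ are invariant under these three maps, and no nontrivial linear combination of them is constant, provided the subintervals do not exhaust $(3/2,2)$ up to a null set. Write $u_i=\operatorname{Re}f_i$ with $f_i$ holomorphic. Each of the three maps changes $f_i$ by an imaginary constant. So some nontrivial real combination $f$ of the four functions is invariant under all three. Put $\phi=e^f$.
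\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Take $\phi$ from Lemma \ref{symbol}. The unitaries $U_\gamma f=(f\circ\gamma)\gamma'$, $\gamma\in\Gamma$, belong to $\A_\phi$. If $T\in\A_\phi$ has kernel $t(z,w)$, then $U_\gamma TU_\gamma^*$ has kernel $t(\gamma z,\gamma w)$. In particular, conjugation by $U_\gamma$ preserves $\omega$.

Suppose that $T$ commutes with every $U_\gamma$ and that $c_C(T)\ne0$. The coefficients of $T$ are square summable by \eqref{norm}. So $C$ is invariant under the diagonal action of a subgroup $\Gamma_0$ of finite index. The finite set of points over which $C$ or $C^*$ is branched is $\Gamma_0$-invariant, and hence empty. Thus $C$ is the graph of an automorphism of $\D$ commuting with $\Gamma_0$. Since $\Gamma_0$ is nonelementary, $C=\Delta$, and $T$ is a scalar. In particular, $\A_\phi$ is a factor.

If this factor were semifinite, then $\omega$ would have a unique density with respect to a faithful normal semifinite trace. The spectral projections of the density would commute with every $U_\gamma$. So the density would be a scalar, and $\omega$ would be a trace. But the graph $C$ of $b$ is a proper component, and \eqref{norm} gives
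$$\omega(\E_C^*\E_C)=m(C^*)=2,\qquad\omega(\E_C\E_C^*)=m(C)=1.$$
Hence $\A_\phi$ is of type III. The remaining assertions hold because a type III factor on a separable Hilbert space has no minimal projection, and all its nonzero projections are equivalent.
\end{proof}

\end{document}
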